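\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\val}{\texttt{val}}
\newcommand{\fval}{\texttt{fval}}
\newcommand{\lam}{\lambda}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\sinit}{\mathsf{init}}
\newcommand{\swait}{\mathsf{wait}}
\newcommand{\send}{\mathsf{end}}

\begin{document}
\title{Determinization of Integral and Pisot Discounted-Sum Automata is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Determinization of Integral and Pisot NDAs is PSPACE-Complete}
\institute{}
\maketitle

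\begin{abstract}
A nondeterministic discounted-sum automaton (NDA) maps a word to the least weight of an accepting run, where the $i$-th transition is discounted by $\lam^{i}$. The determinization problem asks whether a deterministic automaton (DDA) computes the same function. For integer $\lam$, Almagor and Dafni placed this problem between $\PSPACE$ and $\mathsf{EXPSPACE}$, by showing that it amounts to boundedness of certain gaps between runs.

We show that determinization is $\PSPACE$-complete, for integers and more generally for every Pisot number $\lam$. The worst-case size of the smallest equivalent DDA is nevertheless $2^{2^{n+O(\log n)}}$, where $n$ is the number of states, and this is tight up to the $O(\log n)$ term.

We then show that Pisot numbers are the exact limit of the gap criterion: for every other real $\lam>1$, boundedness of gaps is undecidable. So are universality, containment and equivalence of NDAs, whose status for non-integral rational factors was open. We do not settle determinization itself for those rational factors, but show that it is semi-decidable and at least as hard as the target discounted-sum problem.
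\end{abstract}

\section{Introduction}
Quantitative automata describe systems whose behaviours have costs, and so they compute functions from words to numbers. In a \emph{nondeterministic discounted-sum automaton} (NDA)~\cite{CDH}, early costs count more than late ones: the weight of the $i$-th transition of a run is divided by $\lam^i$, for a \emph{discounting factor} $\lam>1$. The value of a word is that of its cheapest accepting run.

Deterministic NDAs (DDAs) are easier to analyse, but they compute fewer functions. Boker and Henzinger~\cite{BH} proved that when $\lam$ is an integer, every \emph{complete} NDA has an equivalent DDA. This fails once runs may get stuck or reject, and one is led to the \emph{determinization problem}: does a given NDA have an equivalent DDA? Almagor and Dafni~\cite{AD} proved that for integer $\lam$ the answer is positive exactly when certain gaps between runs are bounded. They deduced that the problem is in $\mathsf{EXPSPACE}$, observed that it is $\PSPACE$-hard, and left the exact complexity open.

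In this work we show that the problem is $\PSPACE$-complete (\cref{thm:main}). The result holds for integers given in binary, and also for every Pisot number, such as the golden ratio. We also show that the smallest equivalent DDA can be doubly exponential, and give a nearly matching upper bound (\cref{thm:size}). The algorithm therefore has to avoid writing down even a single state of this DDA.

\begin{example}
Consider an NDA with initial states $p$ and $q$, which have self-loops on $a$ of weights $0$ and $1$, respectively. The state $q$ is accepting, and $p$ has a $b$-transition of weight $0$ to an accepting state with no outgoing transitions. After $a^k$, the two runs differ by $\lam+\dots+\lam^k$, measured in units of the current discount. Each is the only accepting run for some continuation, so a DDA would have to remember this unbounded number. Hence there is no equivalent DDA.

Now make $p$ accepting as well. The runs drift apart as before, but the function becomes $0$ on its domain, and a DDA exists. What changed is a Boolean fact: no suffix is now accepted by the upper run and rejected by the lower one. Our algorithm compares numbers only until two groups of runs are far apart, and from there on it checks facts of this kind.
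\hfill\qed
\end{example}

It is natural to ask how far the range of $\lam$ can be extended. For the gap criterion we give a full answer: boundedness of gaps is $\PSPACE$-complete if $\lam$ is a Pisot number, and undecidable for every other real $\lam>1$ (\cref{thm:dichotomy}). The same dichotomy holds for universality, containment and equivalence. In particular, these problems are undecidable for every non-integral rational factor, already for complete NDAs. Their decidability had been open since~\cite{CDH}; see~\cite{Bok26} for a recent account.

Outside the Pisot numbers, bounded gaps are necessary for determinizability but not sufficient, and we leave the decidability of determinization open there. For rational $\lam$ we show that it is semi-decidable, and that deciding it would solve the open target discounted-sum problem~\cite{BHO} (\cref{sec:rational}).

\paragraph{Related Work}
The closest work is~\cite{AD}. From it we take the idea of characterizing determinizability by gaps, the constant $\cM$, and the idea of separating the states into a lower and an upper set and then pumping. The construction of a DDA from vectors of gaps goes back to~\cite{BH}. Our upper bound rests on a finite abstraction from which all separations can be read, and on a pumping condition that mentions no weights. The abstraction cuts off differences between runs as in the comparator automata of~\cite{BCV}.

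For functional NDAs, determinization is decidable for all rational factors~\cite{FGR}. Real factors, and the role of Pisot numbers in the determinization of complete NDAs, were studied by Boker~\cite{Bok24}. For min-plus automata, which have no discounting, determinization was recently shown decidable~\cite{AAS}.

Universality of min-plus automata is undecidable~\cite{Krob,ABK}, and our undecidability proof reduces from it. Boker and Hefetz~\cite{BHef} proved that comparison is undecidable when \emph{several} discounting factors may be used in one automaton. As in their proof, we use a union of checkers and a penalty on an end marker. They cancel the discounting by trading one factor against another. With a single factor, we cancel it by letting the input spell out very small numbers. This uses Feng's density theorem~\cite{Feng}, which is elementary for rational $\lam$.

Two short proofs are deferred to the appendix.

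\section{Preliminaries}
An NDA is a tuple $\cA=(\Sigma,Q,Q_0,\alpha,\delta,\val,\fval,\lam)$. Here $(\Sigma,Q,Q_0,\alpha,\delta)$ is a nondeterministic finite automaton (NFA) with initial states $Q_0$ and accepting states $\alpha$, the functions $\val:\delta\to\bbZ$ and $\fval:\alpha\to\bbZ$ give the transition weights and final weights, and $\lam>1$ is real. Weights are written in binary. We set $\val=\infty$ on missing transitions. We write $\delta(S,w)$ for the set of states reachable from $S$ by reading $w$, and say that $S$ \emph{accepts} $w$ if $\delta(S,w)\cap\alpha\ne\emptyset$.

A path with transition weights $c_0,\dots,c_{\ell-1}$ has \emph{weight} $\sum_{i<\ell}c_i\lam^{-i}$. If it ends in $q\in\alpha$, its \emph{value} is its weight plus $\lam^{-\ell}\fval(q)$. A \emph{run} is a path that starts in $Q_0$. We denote by $\cA^*(w)$ the least value of an accepting run on $w$, with $\min\emptyset=\infty$. The NDA is \emph{complete} if every state has a transition on every letter and is accepting with final weight $0$.

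A DDA has one initial state and at most one transition for each state and letter. We call $\cA$ \emph{determinizable} if $\cA^*=\cD^*$ for some DDA $\cD$ with the same factor. We allow $\cD$ to have real weights. By \cref{lem:finite}, weights in $\bbZ[\lam]$ always suffice, so for integer $\lam$ this is the notion of~\cite{AD}.

The \emph{universality}, \emph{containment} and \emph{equivalence} problems ask whether $\cA^*(w)\le0$, $\cA^*(w)\le\cB^*(w)$ and $\cA^*(w)=\cB^*(w)$, respectively, for all words $w$.

A \emph{Pisot number} is a real algebraic integer $\lam>1$ whose other conjugates have modulus less than $1$. The rational Pisot numbers are the integers $\lam\ge2$.

Throughout, $n=|Q|$, and $m\ge1$ is an integer bounding the absolute values of all weights. We assume that $Q_0\ne\emptyset$ and that $\cA$ is \emph{trim}, meaning that every state accepts some word. Deleting the other states does not change $\cA^*$.

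\section{Gaps and Cuts}
Let $\cM=2m\lam/(\lam-1)$. The weight and the value of every path have absolute value at most $\cM/2$. Note also that
\begin{equation}\label{eq:M}
\cM>2m\qquad\text{and}\qquad\lam(\cM-2m)=\cM .
\end{equation}
Let $x_w(q)$ be $\lam^{|w|}$ times the least weight of a run on $w$ that ends in $q$. Let $f_q(z)$ be the least value of an accepting path on $z$ that starts in $q$. Then
\begin{align}
x_{w\sigma}(q)&=\lam\cdot\min_{p}\big(x_w(p)+\val(p,\sigma,q)\big),\label{eq:step}\\
\lam^{|w|}\cA^*(wz)&=\min_q\big(x_w(q)+f_q(z)\big).\label{eq:split}
\end{align}

\begin{definition}[Gap]
A state $q$ is \emph{relevant after $w$} if, for some $z$, the minimum in \eqref{eq:split} is finite and attained at $q$. Let $R_w$ be the set of these states. The set of \emph{gaps} of $\cA$ is
\[G=\{x_w(q)-x_w(p)\mid w\in\Sigma^*,\ p,q\in R_w\}.\]
\end{definition}

\begin{definition}[Cut]
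A nonempty set $L\subseteq\delta(Q_0,w)$ is a \emph{cut after $w$} if $x_w(q)>x_w(p)+\cM$ for all $p\in L$ and $q\notin L$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $p$ accepts $z$ and $q$ attains the minimum in \eqref{eq:split}, then $x_w(q)\le x_w(p)+\cM$.
\item If $x_w(p)<\infty$, then $x_w(q)\le x_w(p)+\cM$ for some $q\in R_w$.
\item If a cut $L$ after $w$ accepts $z$, then the minimum in \eqref{eq:split} is attained only in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item we may assume $x_w(p)<\infty$, and then $x_w(q)\le x_w(p)+f_p(z)-f_q(z)\le x_w(p)+\cM$. The other two items follow from it, the second because $\cA$ is trim.
\qed\end{proof}

The terminal recoverable gaps of~\cite{AD} compare a relevant state with an arbitrary lower state. By the second item, they are bounded if and only if $G$ is.

\section{Determinization is in PSPACE -- Proof Overview}
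In \cref{sec:finite} we show that, for every $\lam$, an NDA is determinizable if and only if $G$ is finite. For Pisot factors, $G$ is finite as soon as it is bounded.

A bounded $G$ may still contain numbers with exponentially many digits, so we cannot afford to compute gaps. In \cref{sec:pump} we show that $G$ is unbounded exactly when some cut $L$ and some state above it satisfy a pumping condition in the underlying NFA. In \cref{sec:track} we show that the cuts after $w$ can be computed letter by letter, by keeping the small differences between states exactly and only the signs of the large ones. Both tasks fit in polynomial space, and we combine them in \cref{sec:pspace}.

\Cref{sec:undec,sec:rational} treat the remaining factors. There, differences between runs can be nonzero and yet arbitrarily small, and this lets an NDA simulate undiscounted sums.

\section{Determinizability is Equivalent to Finitely Many Gaps}\label{sec:finite}
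We adapt the construction of~\cite{BH,AD}. Keeping only relevant states makes the characterization exact for every real factor.

\begin{lemma}\label{lem:finite}
$\cA$ is determinizable if and only if $G$ is finite. In that case it has an equivalent DDA with weights in $\bbZ[\lam]$ and at most $(|G|+1)^n$ states.
\end{lemma}
\begin{proof}
Let $\cD$ be an equivalent DDA, and let $q\in R_w$. Then $\cD$ has a run on $w$, say to the state $s$. Thus $\lam^{|w|}\cA^*(wz)=c_w+g_s(z)$, where $c_w$ does not depend on $z$ and $g_s$ is the function that $\cD$ computes from $s$. By \eqref{eq:split}, we have $x_w(q)+f_q(z)\ge c_w+g_s(z)$ for all $z$, with equality of finite values for some $z$. Hence
\[x_w(q)=c_w+\max\{g_s(z)-f_q(z)\mid q\text{ accepts }z\}.\]
So a gap $x_w(q)-x_w(p)$ is determined by $(s,p,q)$, and $G$ is finite.

Conversely, assume that $G$ is finite. For $w$ with $R_w\ne\emptyset$, let $\mu_w=\min_{q\in R_w}x_w(q)$. Put $v_w(q)=x_w(q)-\mu_w$ for $q\in R_w$, and $v_w(q)=\infty$ otherwise. There are at most $(|G|+1)^n$ vectors $v_w$, and
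\begin{equation}\label{eq:relsplit}
\lam^{|w|}\cA^*(wz)=\mu_w+\min_q\big(v_w(q)+f_q(z)\big)\quad\text{for all }z.
\end{equation}
Fix a letter $\sigma$ and let $y(q)=\lam\min_p(v_w(p)+\val(p,\sigma,q))$. Applying \eqref{eq:relsplit} to the suffix $\sigma z$ gives
\[\lam^{|w|+1}\cA^*(w\sigma z)=\lam\mu_w+\min_q\big(y(q)+f_q(z)\big).\]
By \eqref{eq:step} we have $x_{w\sigma}(q)\le\lam\mu_w+y(q)$. Equality holds when $q\in R_{w\sigma}$, since a state $p$ that attains the minimum in \eqref{eq:step} is then relevant after $w$. It follows that $q\in R_{w\sigma}$ if and only if $q$ attains a finite minimum of $y(\cdot)+f_{\cdot}(z)$ for some $z$. Therefore $R_{w\sigma}$ depends only on $v_w$ and $\sigma$. When it is nonempty, so do $v_{w\sigma}$ and
\[c=\mu_{w\sigma}/\lam-\mu_w=\min_{q\in R_{w\sigma}}y(q)/\lam\in\bbZ[\lam].\]

Take the vectors $v_w$ as states, with $v_\epsilon$ initial, and with a $\sigma$-transition of weight $c$ from $v_w$ to $v_{w\sigma}$ whenever $R_{w\sigma}\ne\emptyset$. A state $v$ is accepting if $\min_{q\in\alpha}(v(q)+\fval(q))$ is finite, and this is its final weight. Since $\mu_\epsilon=0$, the weight of the run on $w$ telescopes to $\lam^{-|w|}\mu_w$. By \eqref{eq:relsplit} with $z=\epsilon$, the DDA assigns to $w$ the value $\cA^*(w)$. If it has no run on $w$, then $R_{w'}=\emptyset$ for a prefix $w'$ of $w$, and $\cA^*(w)=\infty$ as well.
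\qed\end{proof}

For an integer $D\ge1$, let
\[Y_D=\Big\{\sum_{i=0}^{\ell}d_i\lam^i\ \Big|\ \ell\ge0,\ d_i\in\{-D,\dots,D\}\Big\}.\]
If $x_w(p)$ and $x_w(q)$ are finite, their difference lies in $Y_{2m}$. The next lemma is classical (see~\cite{Garsia,Feng}).

\begin{lemma}\label{lem:discrete}
Let $\lam$ be a fixed Pisot number of degree $d$. Every $g\in Y_{2m}$ has integer coordinates of absolute value $O(|g|+m)$ in the basis $1,\lam,\dots,\lam^{d-1}$. Moreover, if $\lam$ is Pisot or $\lam>2m+1$, then every bounded subset of $Y_{2m}$ is finite.
\end{lemma}
\begin{proof}
Let $\theta<1$ bound the moduli of the other conjugates of $\lam$. The corresponding conjugates of $g$ have modulus at most $2m/(1-\theta)$. The coordinates of $g$ are integers, and are obtained from its $d$ conjugates by a fixed inverse Vandermonde matrix. This proves the claims for Pisot numbers. If $\lam>2m+1$ and $d_\ell\ne0$, then $|\sum_{i\le\ell}d_i\lam^i|\ge\lam^\ell(1-\frac{2m}{\lam-1})$, so a bound on $|g|$ bounds $\ell$.
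\qed\end{proof}

\begin{corollary}\label{cor:bounded}
If $\lam$ is Pisot or $\lam>2m+1$, then $\cA$ is determinizable if and only if $G$ is bounded.
\end{corollary}

\section{Unbounded Gaps and Pumpable Cuts}
The results of this section hold for every real $\lam>1$.

\subsection{A Large Gap is Equivalent to a Pumpable Cut}\label{sec:pump}
\begin{definition}[Pumpable pair]
A pair $(L,q)$, with $L\subseteq Q$ and $q\in Q$, is \emph{pumpable} if there are words $u,v,z$ with $v\ne\epsilon$, a nonempty set $S\subseteq Q$ and a state $r$ such that:
\begin{enumerate}
\item $\delta(L,u)=S=\delta(S,v)$,
\item $r\in\delta(q,u)\cap\delta(r,v)$, and
\item $r$ accepts $z$, but $S$ does not.
\end{enumerate}
\end{definition}

Let $K=n2^{n-1}$ and $\cN=n\cM\lam^K$.

\begin{lemma}\label{lem:pump}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is unbounded.
\item[(b)] Some gap exceeds $\cN$.
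\item[(c)] There are a word $w$, a cut $L$ after $w$, and a state $q\in\delta(Q_0,w)\setminus L$ such that $(L,q)$ is pumpable.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G=-G$, (a) implies (b).

\emph{(b) implies (c).} Suppose $x_W(r)-x_W(p)>\cN$, where $r$ is relevant after $W$ by the suffix $z$. Let $\rho$ and $\pi$ be minimal runs on $W$ to $r$ and $p$. The gap is at most $\lam^{|W|}\cM$, so $|W|>K$. Write $W=wy$ with $y=y_1\cdots y_K$, and let $q$ and $p_0$ be the states of $\rho$ and $\pi$ after $w$. Prefixes of minimal runs are minimal, so
\[\cN<x_W(r)-x_W(p)\le\lam^K\big(x_w(q)-x_w(p_0)+\cM\big).\]
Thus $x_w(q)-x_w(p_0)>(n-1)\cM$. Among the values of $x_w$ from $x_w(p_0)$ to $x_w(q)$, two consecutive ones then differ by more than $\cM$. This gives a cut $L$ after $w$ with $p_0\in L$ and $q\notin L$. The state $q$ attains the minimum in \eqref{eq:split} for the suffix $yz$. By \cref{lem:basic}, $L$ does not accept $yz$.

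For $0\le i\le K$, let $S_i=\delta(L,y_1\cdots y_i)$, and let $r_i$ be the state of $\rho$ after $wy_1\cdots y_i$. The run $\pi$ shows that $S_i\ne\emptyset$. Also $r_i\notin S_i$, since otherwise $L$ would accept $yz$. There are only $K$ pairs $(S,r')$ with $r'\notin S$, so $(S_i,r_i)=(S_j,r_j)$ for some $i<j$. The words $y_1\cdots y_i$, $y_{i+1}\cdots y_j$ and $y_{j+1}\cdots y_Kz$ show that $(L,q)$ is pumpable.

\emph{(c) implies (a).} Let $u,v,z,S$ be as in the definition. Let $g>\cM$ be the least difference $x_w(q')-x_w(p')$ with $p'\in L$ and $q'\notin L$. It is finite because $x_w(q)$ is. Fix $k$ and put $W=wuv^k$.

The word $Wz$ is accepted, by a run through $q$. Take an accepting run of least value on it, and let $r'$ be its state after $W$, so that $r'\in R_W$. After $w$, this run is outside $L$, because $L$ does not accept $uv^kz$. On the other hand, $S\ne\emptyset$, so some path on $uv^k$ leads from $L$ to a state $p$. The weights of two paths on $uv^k$ differ by at most $\cM$, and hence
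\[x_W(r')-x_W(p)\ge\lam^{|uv^k|}(g-\cM).\]
By \cref{lem:basic}, $G$ contains a number that is at least $\lam^{|uv^k|}(g-\cM)-\cM$. This tends to infinity with $k$.
\qed\end{proof}

\subsection{Cuts are Determined by Clipped Differences}\label{sec:track}
For $g\in\bbR$, let $\langle g\rangle$ be $g$ if $|g|\le\cM$, and otherwise $+\infty$ or $-\infty$ according to the sign of $g$. The \emph{table} $\Delta_w$ consists of the set $\delta(Q_0,w)$ and the entries $\langle x_w(q)-x_w(p)\rangle$ for all $p,q$ in this set. The cuts after $w$ can be read off $\Delta_w$.

It matters that the table has an entry for every pair. States far above the minimum keep their mutual differences, and these are needed if the lower runs later get stuck.

\begin{lemma}\label{lem:table}
$\Delta_{w\sigma}$ is determined by $\Delta_w$ and $\sigma$. It can be computed with polynomially many additions, multiplications by $\lam$, and comparisons.
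\end{lemma}
\begin{proof}
Let $p,p'\in\delta(Q_0,w)$, let $g=x_w(p)-x_w(p')$, and let $c$ be an integer with $|c|\le2m$. We claim that $\langle g\rangle$ and $c$ determine both the sign of $g+c$ and $\langle\lam(g+c)\rangle$. This is clear if $|g|\le\cM$. Otherwise, by \eqref{eq:M}, the number $g+c$ has the sign of $g$, and $|\lam(g+c)|>\lam(\cM-2m)=\cM$.

Using the signs, we find for every $q\in\delta(Q_0,w\sigma)$ a state $p_q$ that attains the minimum in \eqref{eq:step}. Then
\[x_{w\sigma}(q)-x_{w\sigma}(q')=\lam\big(x_w(p_q)-x_w(p_{q'})+\val(p_q,\sigma,q)-\val(p_{q'},\sigma,q')\big),\]
and the claim gives the new entry.
\qed\end{proof}

\section{Determinization of Pisot NDAs is PSPACE-Complete}\label{sec:pspace}
\subsection{The Complexity of Determinization}
For completeness we include the lower bound, which is noted in~\cite{AD} for integers.

\begin{lemma}\label{lem:hard}
For every fixed $\lam>1$, determinizability and boundedness of $G$ are $\PSPACE$-hard, already with weights in $\{0,1\}$.
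\end{lemma}
\begin{proof}
We reduce from universality of an NFA with language $X\subseteq\Sigma^*$. Let $\cA$ be the disjoint union of three automata. The first accepts $X\#^+$ and the second accepts $\Sigma^*\#^+\$$, both with all weights $0$. The third accepts $\Sigma^*\#^+$, with weight $1$ on the first $\#$ and $0$ elsewhere.

If $X=\Sigma^*$, then $\cA^*$ is $0$ on its regular domain, so $\cA$ is determinizable and $G$ is finite. If $w\notin X$, then after $w\#^j$ the second and third automata have relevant states, by the suffixes $\$$ and $\epsilon$. Their gap is $\lam^j$, so $G$ is unbounded and $\cA$ is not determinizable.
\qed\end{proof}

\begin{theorem}\label{thm:main}
Determinization of NDAs is $\PSPACE$-complete when $\lam$ is an integer, either fixed or given in binary, and when $\lam$ is any fixed Pisot number. It is also in $\PSPACE$ for NDAs with an arbitrary real factor $\lam>2m+1$.
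\end{theorem}
\begin{proof}
By \cref{cor:bounded} and Savitch's theorem, it suffices to check condition (c) of \cref{lem:pump} in nondeterministic polynomial space. Guess $w$ letter by letter, storing only $\Delta_w$. Then guess $L$ and $q$, and check in $\Delta_w$ that $L$ is a cut and $q\in\delta(Q_0,w)\setminus L$. Finally, guess $u$, $v$ and $z$ letter by letter. This last phase stores the pair $(S,r)$, the current set of states reached from $L$, and the current state of a path from $q$.

It remains to bound the cost of the tables. If $\lam$ is an integer, their finite entries are integers of absolute value at most $\cM\le4m$. If $\lam$ is a fixed Pisot number, they have $O(\log m+1)$ bits by \cref{lem:discrete}, and arithmetic and comparison in the fixed field $\mathbb{Q}(\lam)$ take polynomial time. If $\lam>2m+1$, then $\lam>\cM$. By induction the only finite entry is then $0$, and the update does not depend on $\lam$. Hardness is \cref{lem:hard}.
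\qed\end{proof}

\subsection{The Blowup is Doubly Exponential}
The threshold on gaps in~\cite{AD} has exponent $n^22^{n^2}$, while $\cN$ has exponent $n2^{n-1}$. The latter is close to optimal.

\begin{theorem}\label{thm:size}
Fix a Pisot number $\lam$. Every determinizable NDA has an equivalent DDA with $2^{O(n^22^n+n\log m)}$ states. For every $n\ge4$ there is a determinizable NDA with $n$ states, fewer than $2n$ letters and weights in $\{0,1\}$, for which every equivalent DDA has $2^{\Omega(2^n)}$ states. If $\lam\ge2$, it has at least $2^{2^{n-3}-1}$ states.
\end{theorem}
\begin{proof}
If $\cA$ is determinizable, then $G\subseteq[-\cN,\cN]$ by \cref{lem:finite,lem:pump}. So $|G|\le\cN^{O(1)}$ by \cref{lem:discrete}, and \cref{lem:finite} gives the upper bound.

For the lower bound let $k=n-3$. The letters are the pairs $(i,c)$ with $0\le i<k$ and $c\in\{0,1\}$. The states are $h,b_0,\dots,b_{k-1},s,t$. The initial states are $h$ and $t$, and the accepting states are $s$ and $t$, with final weight $0$. On $(i,c)$, the state $t$ has a loop of weight $c$, and there are the following transitions of weight $0$:
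\[h\to h,\qquad h\to b_i,\qquad b_i\to s,\qquad b_j\to b_j\ \ (j>i),\qquad s\to s.\]
View the set of reachable states $b_j$ as the binary number $\sum2^j$. A letter $(i,c)$ that does not lead to $s$ turns on bit $i$, which was off, and clears the lower bits. It thus increases the number, and it increases it by exactly $1$ if $i$ is the lowest bit that is off. So the longest words that do not reach $s$ have length $T=2^k-1$.

Once $s$ is reachable, every suffix has value $0$, and all gaps are $0$. Only finitely many words do not reach $s$. Hence $G$ is finite, and the NDA is determinizable.

Fix $i_1,\dots,i_T$ that avoid $s$, and let $w=(i_1,c_1)\cdots(i_T,c_T)$. The suffix $z=(0,0)(0,0)$ leads from $h$ to $s$, so
\[\lam^{T}\big(\cA^*(w)-\cA^*(wz)\big)=\sum_{j=1}^Tc_j\lam^{T-j+1}.\]
In an equivalent DDA, the left-hand side depends only on the state reached after $w$. For $\lam\ge2$, the right-hand side takes $2^T$ distinct values. In general, choose $e$ with $\lam^e\ge2$ and vary only every $e$-th bit $c_j$, to get $2^{\lfloor T/e\rfloor}$ distinct values.
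\qed\end{proof}

\section{Beyond Pisot Factors, Boundedness of Gaps is Undecidable}\label{sec:undec}
We use two known results.

\begin{proposition}[\cite{Krob,ABK}]\label{prop:krob}
Given an NFA $\cB$ with integer weights on its transitions, it is undecidable whether there is a nonempty word on which every accepting run has a positive (undiscounted) sum of weights.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.1]{Feng}}]\label{prop:feng}
$Y_D$ is dense in $\bbR$ if and only if $\lam<D+1$ and $\lam$ is not a Pisot number.
\end{proposition}

Fix a non-Pisot $\lam>1$, and an integer $D$ for which $Y_D$ is dense. The reduction depends on $\lam$ only through $D$.

\begin{remark}
For $\lam=a/b$ in lowest terms with $b>1$, one can avoid \cref{prop:feng}, because $Y_{a-1}$ contains the dense set $\bbZ[1/b]$. Indeed, $y\in Y_{a-1}$ whenever $(y-d)/\lam\in Y_{a-1}$ for an integer $d$ with $|d|<a$. If $y=N/b^k$ with $k\ge1$, choose $d$ with $db^k\equiv N\pmod a$. Then $(y-d)/\lam\in b^{-(k-1)}\bbZ$. If $y$ is a nonzero integer, choose $d\equiv y\pmod a$ between $0$ and $y$. Then $(y-d)/\lam$ is an integer of smaller absolute value. Iterating leads to $0$.
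\end{remark}

The plan is to follow each letter of a word for $\cB$ by a block of digits. By density, an early block can spell a number that is as small as those spelled by the last block, provided that it is long enough. All blocks can thus spell almost the same number, which then serves as an undiscounted unit of weight. An NDA cannot force the numbers to be equal, but inequalities turn out to be enough.

\subsection{Inequalities Suffice to Simulate Sums}
Given $\cB$ over $\Sigma$, we construct an NFA $\cC$ whose transitions carry pairs of integers. Let $u\in\Sigma^k$ and $P,N\in\bbR^k$. If the $i$-th transition of a run on a prefix of $u$ carries $(s_i,t_i)$, the \emph{score} of the run is $\sum_i(s_iP_i+t_iN_i)$. The automaton $\cC$ is the disjoint union of three parts.
\begin{itemize}
\item A copy of $\cB$, in which a weight $c\ge0$ becomes $(c,0)$ and a weight $c<0$ becomes $(0,c)$.
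\item A two-state automaton whose accepting runs choose a position $j$ and have score $N_j$.
\item A four-state automaton whose accepting runs choose positions $i$ and $j$, in either order and possibly equal, and have score $N_j-P_i$.
\end{itemize}
In the last two parts, the state records which choices have been made.

\begin{lemma}\label{lem:score}
Let $u\in\Sigma^k$ with $k\ge1$. Every accepting run of $\cB$ on $u$ has a positive sum if and only if there are $P,N\in\bbR^k$ for which every accepting run of $\cC$ on $u$ has a positive score.
\end{lemma}
\begin{proof}
Suppose that all the sums are positive, hence at least $1$. Take $P_i=1-\eta$ and $N_i=1+\eta$ for all $i$. For small enough $\eta>0$, all the scores are positive.

Conversely, given $P$ and $N$, let $U=\min_jN_j$. The last two parts of $\cC$ ensure that $U>0$ and $P_i<U\le N_i$ for all $i$. So a transition of $\cB$ with weight $c$ contributes at most $cU$ to the score, whatever the sign of $c$. An accepting run of $\cB$ with sum $e$ therefore has score at most $eU$, and so $e>0$.
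\qed\end{proof}

\subsection{Blocks of Digits Cancel the Discounting}
Let $\Gamma=\{-D,\dots,D\}^2$. We construct a complete NDA $\cH$ over $\Sigma_\cH=\Sigma\cup\Gamma\cup\{\#\}$. Its states are the transitions of $\cC$ and three more states $\sinit$, $\swait$ and $\send$. The initial state is $\sinit$. The transitions are as follows, with weight $0$ unless stated otherwise.
\begin{itemize}
\item On $\sigma\in\Sigma$, the state $\sinit$ moves to $\swait$ and to every $\sigma$-transition of $\cC$ that leaves an initial state. On other letters it moves to $\send$.
\item Let $e$ be a transition of $\cC$ that carries $(s,t)$ and enters $q$. On $(d,d')\in\Gamma$, the state $e$ has a loop of weight $sd+td'$. On $\sigma\in\Sigma$, it moves to $\swait$ and to every $\sigma$-transition that leaves $q$. On $\#$, it moves to $\send$, with weight $0$ if $q$ is accepting in $\cC$ and weight $1$ otherwise.
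\item The state $\swait$ loops on $\Sigma\cup\Gamma$, and moves on $\#$ to $\send$ with weight $1$. The state $\send$ loops on every letter.
\end{itemize}

\begin{lemma}\label{lem:H}
There is a word $w$ with $\cH^*(w)>0$ if and only if there is a nonempty word on which every accepting run of $\cB$ has a positive sum.
\end{lemma}
\begin{proof}
A word has a run of weight $0$ unless it is of the form
\[w=\sigma_1\gamma_1\cdots\sigma_k\gamma_k\,\#\,y,\qquad k\ge1,\ \sigma_i\in\Sigma,\ \gamma_i\in\Gamma^*,\ y\in\Sigma_\cH^*.\]
Consider such a word, and let $u=\sigma_1\cdots\sigma_k$. Number the positions from $0$, and let $T$ be the position of the first $\#$. Writing $(d_\tau,d'_\tau)$ for the letter at a position $\tau$ of $\gamma_i$, put
\[P_i=\sum_{\tau\text{ in }\gamma_i}d_\tau\lam^{-\tau},\qquad N_i=\sum_{\tau\text{ in }\gamma_i}d'_\tau\lam^{-\tau}.\]
The score of every accepting run of $\cC$ on $u$ is the weight of a run of $\cH$ on $w$. Every other run of $\cH$ on $w$ has weight $\lam^{-T}$ plus the score of a run of $\cC$ on a (possibly empty) prefix of $u$. In particular, if $\cH^*(w)>0$, then $u$ is as required by \cref{lem:score}.

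Conversely, suppose that every accepting run of $\cB$ on $u=\sigma_1\cdots\sigma_k$ has a positive sum. Let $O\subseteq\bbR^{2k}$ be the set of points at which every accepting run of $\cC$ on $u$ has a positive score, and every run on a prefix of $u$ has a score greater than $-1$. The set $O$ is open. It is nonempty, since we can scale down the point given by \cref{lem:score}. So $O$ contains a product of nonempty open intervals $I_i$ and $J_i$, one for each coordinate $P_i$ and $N_i$. It suffices to choose the blocks so that $\lam^TP_i\in I_i$ and $\lam^TN_i\in J_i$ for all $i$, since then every run of $\cH$ on $\sigma_1\gamma_1\cdots\sigma_k\gamma_k\#$ has positive weight.

We choose the blocks from last to first. Let $r_i=1+\sum_{j>i}(1+|\gamma_j|)$ be the distance from the last letter of $\gamma_i$ to $\#$. If $\gamma_i=(a_\ell,a'_\ell)\cdots(a_0,a'_0)$, then
\[\lam^TP_i=\lam^{r_i}\sum_{j=0}^\ell a_j\lam^j,\qquad\lam^TN_i=\lam^{r_i}\sum_{j=0}^\ell a'_j\lam^j .\]
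These numbers depend only on $\gamma_i$ and on the lengths of the later blocks, which are already fixed. By density, $Y_D$ meets both $\lam^{-r_i}I_i$ and $\lam^{-r_i}J_i$. Padding the two digit strings with leading zeros to a common length gives $\gamma_i$.
\qed\end{proof}

\begin{theorem}\label{thm:dichotomy}
Fix a real $\lam>1$. Boundedness of gaps, universality, containment and equivalence of NDAs with factor $\lam$ are all $\PSPACE$-complete if $\lam$ is a Pisot number, and all undecidable otherwise. The last three problems remain undecidable for complete NDAs.
\end{theorem}
\begin{proof}
Let $\lam$ be Pisot. For boundedness of gaps, use \cref{cor:bounded,thm:main}. The other three problems are $\PSPACE$-hard already for NFAs, and they reduce to containment. To refute containment, guess a word $w$ and maintain the table $\Delta_w$ of the disjoint union of $\cA$ and $\cB$. Final weights differ by at most $2m<\cM$, so the table determines whether $\cA^*(w)>\cB^*(w)$. (For complete integral NDAs this upper bound is known~\cite{BCV}.)

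Let $\lam$ be non-Pisot. By \cref{prop:krob,lem:H}, universality of $\cH$ is undecidable. It is an instance of containment, with the DDA that computes $0$ on the right-hand side. It also holds exactly when $\cH$ is equivalent to its union with that DDA.

For boundedness of gaps, extend $\cH$ to an NDA $\cA$ as follows. Add an initial, non-accepting state $o$ with loops on $\Sigma_\cH$. Add an accepting state with no outgoing transitions, which is entered on a new letter $\$$ from $o$ and from every state of $\cH$. All new weights are $0$.

Suppose $\cH^*(w)>0$. Then $w$ contains $\#$, so after $w\#^j$ the reachable states are $\send$ and $o$. They are relevant, by the suffixes $\epsilon$ and $\$$, and their gap is $\lam^{|w|+j}\cH^*(w)$. So $G$ is unbounded.

Suppose instead that $\cH$ is universal, and let $w\in\Sigma_\cH^*$. Since $x_w(o)=0$, the minimum of $x_w$ is attained at a state $p$ of $\cH$. This state accepts all of $\Sigma_\cH^*\{\epsilon,\$\}$, which includes every word accepted from any state. By \cref{lem:basic}, every $q\in R_w$ has $x_w(p)\le x_w(q)\le x_w(p)+\cM$. After a word that contains $\$$, at most one state is reachable. So $G\subseteq[-\cM,\cM]$.
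\qed\end{proof}

Boker~\cite{Bok26} lists six open variants of the universality and exact-value problems for rational factors, and shows that four of them are interreducible. One of these four is the complement of our universality problem, so all four are undecidable.

\section{Determinization for Rational Factors is Semi-Decidable}\label{sec:rational}
\Cref{thm:dichotomy} does not show that determinization is undecidable for non-Pisot factors, since $G$ can be bounded and infinite. We end with what we can prove about it for rational factors. The first statement rests on the fact that equivalence becomes decidable when one side is deterministic, which is due to Boker and Hefetz~\cite{BHef}.

\begin{proposition}\label{prop:re}
The set of determinizable NDAs with rational factors is recursively enumerable.
\end{proposition}

The \emph{target discounted-sum problem} for a rational $\beta>1$ asks whether a given rational $t$ equals $\sum_{j\ge0}c_j\beta^{-j}$ for some $c\in\{0,1\}^\omega$. Its decidability for non-integral $\beta>2$ is open~\cite{BHO,Bok26}. It is mentioned in~\cite{AD} as an obstacle to determinization, and the following makes this precise.

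\begin{proposition}\label{prop:tds}
Let $\lam$ be rational and let $\beta=\lam^k>2$ for an integer $k$. If determinization is decidable for unions of two complete DDAs with factor $\lam$, then the target discounted-sum problem for $\beta$ is decidable.
\end{proposition}

The proofs are in \cref{apx:proofs}. Whether determinization is decidable for any non-integral rational factor, with unrestricted weights, remains open.

\appendix
\section{Proofs}\label{apx:proofs}
\subsection{Proof of \cref{prop:re}}
By \cref{lem:finite}, it suffices to enumerate the DDAs $\cD$ with rational weights and test each for equivalence with $\cA$. We describe the test, allowing for incomplete automata and final weights.

First check that $\cA$ and $\cD$ accept the same language $X$. Form their product, subtracting the weights and final weights of $\cD$ from those of $\cA$, and trim it. The product computes $\cA^*-\cD^*$ on $X$. Let $V(s)$ be the infimum of the values of accepting paths from a state $s$ of the product. Then
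\[V(s)=\min\Big(\fval(s),\ \min_{\sigma,s'}\big(\val(s,\sigma,s')+V(s')/\lam\big)\Big),\]
where $\fval(s)=\infty$ if $s$ is not accepting. The right-hand side is a contraction, so $V$ is the only real solution. We compute it by trying every choice of minimizers and solving the resulting rational linear system.

If $V(s)<0$ for an initial state $s$, the automata are not equivalent. Otherwise, consider an accepting run from an initial state $s$. Its value is $V(s)\ge0$ plus a discounted sum of nonnegative slacks in the equations above, one for each transition and one for the final weight. So the value is $0$ exactly when $V(s)=0$ and all these slacks vanish. The words that have such a run form an effectively regular language, and the automata are equivalent if and only if this language is $X$.
\qed

\subsection{Proof of \cref{prop:tds}}
Given $t$, let $r_0=t$, and for digits $c_0,c_1,\ldots\in\{0,1\}$ define the \emph{remainders} $r_{j+1}=\beta(r_j-c_j)$. Let $I=[0,\beta/(\beta-1)]$. A remainder outside $I$ is followed only by remainders outside $I$. For a remainder in $I$, the digit $0$ keeps it in $I$ only if it is at most $1/(\beta-1)<1$, and the digit $1$ only if it is at least $1$. So the remainders in $I$ form a single computable sequence, possibly empty. The number $t$ is a positive instance exactly when this sequence is infinite.

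Let $\cA$ be the union of two complete DDAs over $\{0,1\}$. In the first, the first transition has weight $t$ and all later ones have weight $0$. In the second, a letter $c$ has weight $c$ at positions divisible by $k$, and weight $0$ elsewhere. Multiplying all weights by the denominator of $t$ makes them integers and does not affect determinizability.

Let $|w|=kj$ with $j\ge1$, and let $c_0,\dots,c_{j-1}$ be the letters of $w$ at positions divisible by $k$. The values of $x_w$ at the two reachable states differ by $r_j$. Both states are relevant exactly when $0\le r_j<\beta/(\beta-1)$. If both states are relevant after a word of length $kj+i$ with $0<i<k$, then both were relevant after its prefix of length $kj$, and the gap is $\pm\lam^i(r_j-c)$ for a digit $c$. Only finitely many words are shorter than $k$. Hence $G$ is finite if and only if the sequence of remainders in $I$ takes finitely many values.

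By \cref{lem:finite}, if $\cA$ is not determinizable then the sequence is infinite, and $t$ is a positive instance. If $\cA$ is determinizable, we compute the sequence until it ends or repeats a value, which decides the instance.
\qed

\end{document}
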